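\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{construction}[thm]{Construction}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\RG}{R\Gamma}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Grad}{Grad}
\DeclareMathOperator{\Filt}{Filt}
\DeclareMathOperator{\APerf}{APerf}
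\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title{Quotient stacks, $\Theta$-strata and $p$-adic nearby cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kubrak and Prikhodko conjectured that the algebraic and the Raynaud generic fiber of a smooth formally proper stack have the same integral $p$-adic \'etale cohomology. We give a counterexample, and we prove the comparison for all stacks built from proper GIT quotients along $\Theta$-strata. The proof rests on base change and hyperbolic localization theorems that allow $p$-torsion coefficients.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}
Integral $p$-adic Hodge theory relates the \'etale cohomology of the generic fiber of a smooth proper scheme to the de Rham cohomology of its reduction. Kubrak and Prikhodko \cite{KP21} extend the theory to smooth \emph{Hodge-proper} stacks, i.e.\ those with finitely generated Hodge cohomology groups. Here prismatic methods only reach the Raynaud generic fiber, whereas applications to topology concern the algebraic one. They conjecture that the two fibers have the same cohomology: rationally for Hodge-proper stacks, and integrally for smooth stacks which are formally proper in the sense of Halpern-Leistner and Preygel \cite{HLP23}, cf.\ \cite[\S1, \S4.3]{KP21}. The rational conjecture is proved in \cite{KP22}. The integral one is known for proper stacks and for quotients of smooth proper schemes by reductive groups. We show that it fails in general, and that it holds for the stacks arising in geometric invariant theory. One consequence is the inequality for conical resolutions conjectured by Kubrak and Travkin \cite[Conj.~5.2.3]{KT16}.

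\subsection{Statement of results}
Let $S$ be the spectrum of an excellent ring. Coefficient rings are $\Lambda=\Z/n$, and \emph{$n$ need not be invertible on $S$}. Let $X\to M$ be a morphism of finite type from an algebraic stack to a noetherian algebraic space. We say that it \emph{satisfies} (BC) if
\begin{equation}\label{bc}
\RG(X_T,F)\overset{\simeq}{\longrightarrow}\RG(X_t,F)
\end{equation}
for every strictly henselian local scheme $T\to M$ with closed point $t$, every $n$ and every $F\in D^+(X_T,\Lambda)$.\smallskip

\noindent{\bf Theorem A.} {\it Let a reductive $S$-group scheme $G$ act on an affine $S$-scheme $W$ of finite type. Then $[W/G]\to W\git G=\Spec\Gamma(W,\cO)^G$ satisfies {\rm (BC)}.}\smallskip

Now let $X/S$ be of finite type with affine diagonal. Put $\Theta^\pm=[\A^1/\Gm]$, where $\Gm$ acts with weight $\pm1$. Let $\Grad(X)$ and $\Filt^\pm(X)$ be the algebraic stacks of maps from $B\Gm$ and from $\Theta^\pm$ to $X$. For an open and closed substack $X^0\subset\Grad(X)$ of non-trivial graded points, let $X^\pm\subset\Filt^\pm(X)$ be its preimages. Evaluation at $0$ and at $1$ gives maps
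\[
X^0\overset{q^\pm}{\longleftarrow}X^\pm\overset{e^\pm}{\longrightarrow}X,
\]
and $q^\pm$ has a canonical section $i^\pm$. If $e^+$ is a closed immersion, $X^+$ is called a \emph{$\Theta$-stratum} with \emph{center} $X^0$, cf.\ \cite{HL14}.\smallskip

\noindent{\bf Theorem B.} {\it Let $X^+\subset X$ be a $\Theta$-stratum.\smallskip\\
i) The map $i^-$ is a closed immersion onto $(e^-)^{-1}(X^+)$. For every affine $S$-scheme $T$ and every $F\in D^+(X_T,\Lambda)$, pullback along $e^-$ is an isomorphism
\[
\RG_{X^+_T}(X_T,F)\overset{\simeq}{\longrightarrow}\RG_{X^0_T}(X^-_T,F).
\]
ii) If $X^0\to S$ and $X\setminus X^+\to S$ satisfy {\rm (BC)}, then so does $X\to S$.}\smallskip

Let $K/\Q_p$ be finite with ring of integers $\cO_K$ and residue field $k$, and let $C$ be a completed algebraic closure of $K$. For a stack $X/\cO_K$ of finite type, one defines $\RG(\widehat X_C,\Lambda)$ as the limit of $\RG(\widehat U_C,\Lambda)$ over all smooth maps $U\to X$ from affine schemes. Here $\widehat U_C$ is the rigid generic fiber of the $p$-adic completion of $U_{\cO_C}$. The conjecture concerns the restriction map
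\[
\Upsilon_X\colon \RG(X_C,\Lambda)\longrightarrow\RG(\widehat X_C,\Lambda).
\]
Call a map $X\to M$ to an algebraic space of finite type over $\cO_K$ \emph{locally a GIT quotient} if, \'etale locally on $M$, it has the form in Theorem A. Good moduli spaces of stacks with affine diagonal are examples \cite[Thm.~6.1]{AHR19}. We say that $X$ is \emph{of GIT type} if there are maps $X\to X'\to M$ such that the first is proper, the second is locally a GIT quotient, and $M$ is proper over $\cO_K$.\smallskip

\noindent{\bf Theorem C.} {\it Let $X/\cO_K$ be an algebraic stack of finite type. The map $\Upsilon_X$ is an isomorphism for all $\Lambda=\Z/n$, and hence for $\Z_p$-coefficients, in each of the following cases.\smallskip\\
i) $X$ is of GIT type.\smallskip\\
ii) $X$ has affine diagonal, and there are open substacks $X_0\subset X_1\subset\dots\subset X_m=X$ such that $X_{a-1}$ is the complement of a $\Theta$-stratum in $X_a$, where $X_0$ and all the centers are of GIT type.\smallskip\\
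iii) $X$ is formally proper and has a map $X\to M$ which is locally a GIT quotient.}\smallskip

No smoothness is needed. Part iii) proves the conjecture for all stacks with affine diagonal that have a good moduli space. Let $\RG_\Delta(X/\fS)$ denote prismatic cohomology over the Breuil--Kisin ring $\fS=W(k)[[u]]$.\smallskip

\noindent{\bf Corollary.} {\it i) If $X$ as in Theorem C is smooth and Hodge-proper, then
\[
\RG(X_C,\Z_p)\otimes_{\Z_p}W(C^\flat)\simeq\RG_\Delta(X/\fS)\otimes_\fS W(C^\flat)
\]
and $\dim H^i(X_C,\F_p)\le\dim H^i_\dR(X_k/k)$ for all $i$.\smallskip\\
ii) Let $B=\bigoplus_{d\ge0}B_d$ be a finitely generated graded $\cO_K$-algebra with $B_0$ finite over $\cO_K$. Let $V$ be a smooth $\cO_K$-scheme with a $\Gm$-action and a proper equivariant map to $\Spec B$. Then, for all $i$,
\[
\dim H^i(V_C,\F_p)\le\dim H^i_\dR(V_k/k)^{\Gm}.
\]}

Part ii) applies to conical resolutions. Our last result shows that formal properness alone implies neither the comparison nor the inequality.\smallskip

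\noindent{\bf Theorem D.} {\it Let $K/\Q_p$ be any finite extension.\smallskip\\
i) There is a smooth formally proper algebraic $1$-stack $X/\cO_K$ with
\[
\dim H^2(X_C,\F_p)=5,\qquad \dim H^2(\widehat X_C,\F_p)=\dim H^2_\dR(X_k/k)=3.
\]
ii) There is a smooth Hodge-proper algebraic space $\cA/\cO_K$ such that $H^1(\cA_C,\Z_p)$ has index $p^2$ in the lattice $H^1(\widehat\cA_C,\Z_p)$.}\smallskip

Part i) disproves the integral conjecture. Part ii) answers the question in \cite[\S1.2]{KP22} whether these two lattices always agree. The diagonal of the stack in i) is not separated, which is permitted in both \cite{KP21} and \cite{HLP23}. We do not know whether the conjecture holds for all stacks with affine diagonal.

\subsection{Earlier work and strategy of proof}\leavevmode\smallskip

\noindent{\bf Theorem A.} Kinjo \cite{Ki24} proves base change for good moduli space morphisms over a field, with rational coefficients. The idea of approximating such morphisms by proper ones appears in work of Davison and Meinhardt \cite{DM20}. Bhatt and Li \cite{BL21} approximate $BG$ by projective schemes over $\cO_C$ to show that $\Upsilon_{BG}$ is injective. For $p$-torsion coefficients smooth base change and the acyclicity of affine spaces both fail, so we work with projective fibrations only:\smallskip\\
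\hspace*{1cm}(1) Pull back to $[(W\times P)/G]$ for a suitable projective $G$-scheme $P$.\\
\hspace*{1cm}(2) Remove a closed subset of large codimension to obtain a stack proper over $W\git G$.\smallskip\\
Step (2) is controlled by the purity theorem of \v Cesnavi\v cius and Scholze \cite{CS24}. Perturbing a linearization by an auxiliary flag variety is a known device, cf.\ \cite{Te00}.\smallskip

\noindent{\bf Theorem B.} Part i) is a form of Braden's theorem on hyperbolic localization \cite{Br03}, \cite{DG14}. Richarz \cite{Ri19} proves that theorem over an arbitrary base on which $n$ is invertible. We use two techniques from his paper: the reduction to affine schemes along an equivariant atlas, and the deduction of base change from the comparison of attractors with repellers. Our atlas is due to Alper, Halpern-Leistner and Heinloth \cite{AHH23}, \cite{HL20}, and the contraction argument goes back to Springer \cite{Sp84}. The affine case needs a different proof for $p$-torsion coefficients, and we derive it from Theorem A.\smallskip

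\noindent{\bf Theorems C and D.} The comparison for $[V/G]$ with $V$ smooth and proper is obtained in \cite{KP21} from the structure theory of $G$. The other classes of Hodge-proper stacks listed in \cite[Ex.~1.1]{KP22}, namely quotients with proper moduli space and $\Theta$-stratified stacks, were left open integrally. We observe that (BC) implies the comparison. For Theorem D we change the generic fiber of an abelian scheme by an isogeny and keep its formal completion. Coherent complexes on the classifying stack do not detect this change.

\subsection{Structure of the paper}
Theorem A is proved in \S\ref{sec1} and Theorem B in \S\ref{sec2}. Theorem C and the Corollary follow in \S\ref{sec3}. The examples are constructed in \S\ref{sec4}, which is independent of the other sections.

\subsection{Notation}
Stacks are quasi-separated algebraic $1$-stacks. A sheaf on a stack is a cartesian lisse-\'etale sheaf of $\Lambda$-modules, and $D^+(X,\Lambda)$ consists of the bounded below complexes with such cohomology. Cohomology is computed by descent from smooth covers. We omit pullback functors from the notation. For $Z\subset X$ closed, $\RG_Z(X,F)$ is the fiber of $\RG(X,F)\to\RG(X\setminus Z,F)$. Direct images along non-proper maps are formed only on the small \'etale site of an algebraic space.

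\section{Base change for GIT quotients}\label{sec1}

\subsection{Formal properties}
Condition \eqref{bc} holds for all $F$ if and only if $\RG(X_T,F)=0$ whenever $F$ vanishes on $X_t$. It suffices to test this on sheaves. If $f\colon X\to M$ satisfies (BC), then after any base change the stalks of $Rf_*F$ are the cohomology complexes of the geometric fibers.

The proper base change theorem holds, with arbitrary torsion coefficients, for proper morphisms of noetherian stacks and their base changes. Indeed, a proper stack over a noetherian ring has a proper cover by a projective scheme \cite[Thm.~1.1]{Ol05}, and one applies cohomological descent.

\begin{lem}\label{formal}
i) Proper morphisms satisfy {\rm (BC)}, and {\rm (BC)} is \'etale local on $M$.\\
ii) Suppose that $f\colon X\to M$ satisfies {\rm (BC)}. If $g\colon X'\to X$ is a proper morphism of stacks and $h\colon M\to M'$ is a proper morphism of algebraic spaces, then $h\circ f\circ g$ satisfies {\rm (BC)}.
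\end{lem}
\begin{proof}
Part i) is clear. For ii), let $T\to M'$ be strictly henselian, and let $F$ be a complex on $X'_T$ which vanishes over $t$. Then $Rg_*F$ vanishes over $t$ by proper base change, and $Rf_*Rg_*F$ vanishes over $t$ by (BC). Now apply proper base change to $M_T\to T$.
\end{proof}

\subsection{A purity lemma}
We use the following result \cite[Thm.~1.1.2]{CS24}. If $(R,\mathfrak m)$ is a noetherian local complete intersection ring and $J$ is a finite flat commutative $R$-group, then $H^i_{\mathfrak m}(R,J)=0$ for $i<\dim R$. Applied to strict henselizations, it shows by \cite[XIV, Thm.~1.8]{SGA2} that
\begin{equation}\label{pur}
H^i_Z(Y,J)=0\qquad\text{for } i<c
\end{equation}
if $Y$ is a regular scheme, $Z\subset Y$ is closed of codimension $\ge c$, and $J$ is a locally constant finite abelian sheaf.

\begin{lem}\label{purity}
Let $P$ be a smooth $\Z$-scheme of finite type, and let $D\subset P$ be closed of codimension $\ge c$ in every fiber. For every affine scheme $U$ and every sheaf $F$ on $U$,
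\[
H^i_{U\times D}(U\times P,F)=0\qquad\text{for } i<c.
\]
\end{lem}
\begin{proof}
We use induction on $i$. By a limit argument we may assume that $U$ is of finite type over $\Z$ and that $F$ is constructible. By \cite[IX, Prop.~2.14]{SGA4} and de Jong's alterations \cite[Thms.~4.1, 8.2]{dJ96}, there are a proper map $h\colon U'\to U$ with $U'$ regular, a locally constant finite sheaf $J$ on $U'$, and an injection $F\to h_*J$. The cone $Q$ of $F\to Rh_*J$ lies in $D^{\ge0}$. Proper base change gives an exact sequence
\[
H^{i-1}_{U\times D}(U\times P,Q)\longrightarrow H^i_{U\times D}(U\times P,F)\longrightarrow H^i_{U'\times D}(U'\times P,J).
\]
The first group vanishes by induction. The last one vanishes by \eqref{pur}, because $U'\times P$ is regular.
\end{proof}

\subsection{Approximation by proper stacks}
Let $G=\SL_r$ with $r\ge2$ act on an affine $S$-scheme $W$ of finite type, and put $M=W\git G$. We use geometric invariant theory over $S$ as in \cite{Se77} and \cite{Al14}.

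\begin{lem}\label{approx}
For every $c\ge1$ there exist\\
(a) a smooth projective $\Z$-scheme $P$ with non-empty fibers and a $G$-action,\\
(b) a $G$-stable closed subset $D\subset P$ of codimension $\ge c$ in every fiber, and\\
(c) a $G$-stable open subscheme $\Omega\subset W\times P$ containing $W\times(P\setminus D)$,\\
such that $[\Omega/G]\to M$ is proper.
\end{lem}
\begin{proof}
Put $N=c+r-1$. Let $P_1$ be the projective space of non-zero $r\times N$ matrices, with $G$ acting on the left. Let $P_2$ be the variety of full flags, and put $P=P_1\times P_2$. Let $D$ be the locus where the matrix has rank $<r$. It has codimension $c$.

Let $H\subset G$ be the diagonal torus. Choose finitely many $H$-homogeneous generators of $\Gamma(W,\cO)$ and an equivariant projective embedding of $P$. The stabilizer in $H$ of a geometric point of $W\times P$ is then an intersection of kernels of characters from a fixed finite set. Hence there is a finite Weyl-stable set $\Xi$ of non-trivial cocharacters of $H$ such that every point with positive-dimensional $H$-stabilizer is fixed by some $\lambda\in\Xi$. Choose a weight $\chi$ such that the line bundle $L_\chi$ on $P_2$ is ample and $\langle\chi,\lambda\rangle\ne0$ for all $\lambda\in\Xi$. For $m\gg0$ put $L=\cO(m)\boxtimes L_\chi$, and let $\Omega\subset W\times P$ be the semistable locus for the pullback of $L$.\smallskip

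\noindent{\it (1) $\Omega$ contains $W\times(P\setminus D)$.} Let $(x_1,x_2)$ be a geometric point of $P\setminus D$. Let $\lambda$ be a cocharacter of $G$ with weights $\lambda_1,\dots,\lambda_r$, and put $\|\lambda\|=\max|\lambda_j|$. Since $x_1$ has rank $r$, all the $\lambda_j$ occur among its weights. As $\sum\lambda_j=0$, Mumford's numerical invariant satisfies $\mu^{\cO(1)}(x_1,\lambda)\ge\|\lambda\|/r$. On the other hand $|\mu^{L_\chi}(x_2,\lambda)|\le b\|\lambda\|$ for a constant $b$ depending only on $\chi$. So $(x_1,x_2)$ is $L$-semistable in $P$ if $m>rb$. Invariant sections on $P$ pull back to $W\times P$, which proves (1).\smallskip

\noindent{\it (2) The stabilizers on $\Omega$ are finite.} Suppose not, and work in a geometric fiber over $S$. Inside an invariant affine open subset of $\Omega$, pass to a closed orbit in the closure of an orbit with infinite stabilizer. This closed orbit is affine, so its stabilizer is reductive of positive dimension. After conjugation we obtain a point of $\Omega$ fixed by some $\lambda\in\Xi$. The weight of $\lambda$ on the fiber of $L$ at this point is congruent modulo $m$ to $\pm\langle\chi,\lambda'\rangle$ for some $\lambda'\in\Xi$. It is non-zero once $m>\max_{\lambda'\in\Xi}|\langle\chi,\lambda'\rangle|$. Then every invariant section of a positive power of $L$ vanishes at the point, a contradiction.\smallskip

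The GIT quotient $\Omega\git G$ is projective over $M$ and is an adequate moduli space of $[\Omega/G]$. By (2) and \cite[Thm.~8.3.2]{Al14}, the map $[\Omega/G]\to\Omega\git G$ is a separated coarse moduli space. It is therefore proper.
\end{proof}

\subsection{End of the proof of Theorem A}
Working \'etale locally on $S$, we may assume that $G$ is a closed subgroup of $\SL_r$. The quotient $\SL_r/G$ is affine \cite[Thm.~9.4.1]{Al14}, so $\SL_r\times^GW$ is affine. It has the same quotient stack and the same invariants as $W$. Hence we may assume $G=\SL_r$. Put $X=[W/G]$, and fix a strictly henselian $T\to M$.

We prove by induction on $i$ that $H^i(X_T,F)=0$ for every sheaf $F$ vanishing on $X_t$. Apply Lemma \ref{approx} with $c=i+1$, and put
\[
Y^\circ=[(W\times(P\setminus D))/G]\;\subset\;[\Omega/G]\;\subset\;Y=[(W\times P)/G].
\]
The projection $g\colon Y\to X$ is proper and surjective. So the cone $Q$ of $F\to Rg_*g^*F$ lies in $D^{\ge0}$ and vanishes on $X_t$. By induction $H^{i-1}(X_T,Q)=0$. Thus $H^i(X_T,F)\to H^i(Y_T,F)$ is injective.

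The \v Cech nerve of $W_T\to X_T$ consists of affine schemes $U_a$, and $Y$ pulls back to $U_a\times P$. By Lemma \ref{purity}, the fiber of $\RG(Y_T,F)\to\RG(Y^\circ_T,F)$ is a totalization of complexes in $D^{\ge c}$. Thus $H^i(Y_T,F)\to H^i(Y_T^\circ,F)$ is injective as well.

The composite of these two injections factors through $H^i([\Omega/G]_T,F)$, which vanishes by proper base change. This proves Theorem A.\qed

\section{Hyperbolic localization along $\Theta$-strata}\label{sec2}

\subsection{The contraction lemma}
Write $\Theta=\Theta^+$. It is a monoid under multiplication, with open point $1$ and closed substack $B\Gm$.

\begin{lem}\label{contr}
Let $Y$ be a quasi-compact stack and $Z\subset Y$ a closed substack. Suppose that there is a map $a\colon\Theta\times Y\to Y$ which is the identity on $1\times Y$ and sends $B\Gm\times Y$ into $Z$. Then $\RG(Y,F)=0$ for every $F\in D^+(Y,\Lambda)$ vanishing on $Z$.
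\end{lem}
\begin{proof}
The identity of $\RG(Y,F)$ factors through $\RG(\Theta\times Y,a^*F)$. So it suffices to show that $\RG(\Theta\times Y,F')=0$ for every $Y$ and every $F'$ vanishing on $B\Gm\times Y$. By descent we may take $Y$ to be an affine scheme. Theorem A, applied to $\Theta\to\Spec\Z$, reduces us to $Y=\Spec\kappa$ with $\kappa$ separably closed. By d\'evissage, $F'$ is then the extension by zero of $\F_\ell$ from the open point, for some prime $\ell$. We must show that
\[
\RG(\Theta_\kappa,\F_\ell)\longrightarrow\RG(B\mathbb G_{m,\kappa},\F_\ell)
\]
is an isomorphism. If $\ell$ is invertible in $\kappa$, this holds because $\Theta$ is a line bundle over $B\Gm$. Otherwise it follows from the Artin--Schreier sequence, since $\RG(-,\cO)=\kappa$ for both stacks.
\end{proof}

\subsection{The affine case}
Let $W=\Spec B$ be of finite type over $S$, with a $\Gm$-action given by a grading $B=\bigoplus_dB_d$. The fixed locus $W^0$, the attractor $W^+$ and the repeller $W^-$ are the closed subschemes defined by the homogeneous elements of non-zero, negative and positive degree respectively, cf.\ \cite[\S1.3]{Ri19}. Put $U=[W/\Gm]$, $U^0=[W^0/\Gm]$ and $U^\pm=[W^\pm/\Gm]$.

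The stack $U\setminus U^+$ is the stacky Proj of the finitely generated $B_0$-algebra $\bigoplus_{d\le0}B_d$. So it is proper over $M=\Spec B_0$, and the same holds for its closed substack $U^-\setminus U^0$.

\begin{prop}\label{affine}
For every affine $S$-scheme $T$ and $F\in D^+(U_T,\Lambda)$, the restriction map
\[
\RG_{U_T^+}(U_T,F)\longrightarrow\RG_{U^0_T}(U^-_T,F)
\]
is an isomorphism.
\end{prop}
\begin{proof}
The map is obtained by taking global sections of a map of complexes on $M_T$, and we check the latter on stalks. The four stacks $U$, $U^-$, $U\setminus U^+$ and $U^-\setminus U^0$ satisfy (BC) over $M$, by Theorem A and Lemma \ref{formal}. So we may pass to a geometric fiber and assume that $B_0$ is a separably closed field.

If $W^0$ is empty, so are $W^\pm$, and both sides vanish. Suppose that $W^0$ is non-empty. If $f,g\in B$ are homogeneous with degrees of opposite signs, some product $f^ag^b$ with $a,b>0$ lies in $B_0$. It vanishes on $W^0$, so it is zero. Hence $W=W^+\cup W^-$ as sets, and $W\setminus W^+=W^-\setminus W^0$ as sets. The fiber of our map is therefore the fiber of $\RG(U,F)\to\RG(U^-,F)$. This is the cohomology of a complex on $U^+$ which vanishes on $U^0$. It is zero by Lemma \ref{contr}, because the action of $\Gm$ on $W^+$ extends to the monoid $\A^1$.
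\end{proof}

\subsection{The atlas}
Let $X^+\subset X$ be a $\Theta$-stratum. We use the local structure theorem \cite[Thm.~2.1.1]{HL20}, cf.\ also \cite[\S6]{AHH23}. It provides a stack $U=[W/\Gm]$ as above and a smooth affine map $U\to X$ whose image contains $X^+$ and which induces the tautological stratum. The last condition means the following. Viewed inside $\Grad(U)$ by means of a cocharacter $z\mapsto z^d$ with $d\ge1$, the stack $U^0$ maps to $X^0$, and the induced map $U^+\to X^+\times_XU$ is an isomorphism.

A smooth representable map induces smooth maps on $\Grad$ and $\Filt^\pm$, because $B\Gm$ and $\Theta$ have no higher quasi-coherent cohomology. At a graded point, the relative tangent spaces of the induced maps are the parts of weight $0$, $\ge0$ and $\le0$ of the original relative tangent space, cf.\ \cite[\S1.2]{HL14}.

Let $U_\bullet$ be the \v Cech nerve of $U\to X$. The first projection $U_a\to U$ is affine, so $U_a=[W_a/\Gm]$ for an affine scheme $W_a$ with a smooth equivariant map $f_a\colon W_a\to W$.

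\begin{lem}\label{atlas}
i) The maps $U^0\to X^0$ and $U^\pm\to X^\pm$ are smooth and surjective. Their \v Cech nerves are $[W^0_\bullet/\Gm]$ and $[W^\pm_\bullet/\Gm]$, and $W_a^+=f_a^{-1}(W^+)$.\\
ii) The map $U^-\to X^-\times_{X^0}U^0$ is an isomorphism.
\end{lem}
\begin{proof}
i) The map $U^+\to X^+$ is surjective, hence so is $U^0\to X^0$. The image of $U^-\to X^-$ is open and contains $i^-(X^0)$. The action of $\Theta$ on $X^-$ specializes every point into $i^-(X^0)$, so this map is surjective too.

Mapping stacks commute with fiber products. So the $a$-th term of the nerve of $U^0\to X^0$ is $[Z_a/\Gm]$ for an open and closed subscheme $Z_a\subset W_a^0$. The $a$-th terms of the other two nerves are given by the preimages of $Z_a$ in $W_a^\pm$. But the nerve of $U^+\to X^+$ is also the preimage of $X^+$ in $U_\bullet$. Its $a$-th term is thus $[f_a^{-1}(W^+)/\Gm]$, and $f_a^{-1}(W^+)$ contains $W_a^+$. This forces $Z_a=W_a^0$ and $W_a^+=f_a^{-1}(W^+)$.

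ii) After base change along the cover $U^-\to X^-$, the map is induced by
\[
h\colon W_1^-\longrightarrow W^-\times_{W^0}W_1^0.
\]
By i), the fiber of $f_1$ over a fixed point lies in $W_1^+$. So the relative tangent spaces of $f_1$ at fixed points have only weights $\ge0$. Hence $h$, which is a map of smooth $W^-$-schemes, is \'etale along $W_1^0$. Its source and target are spectra of non-positively graded rings with the same degree zero part. The map $h$ identifies their completions along $W_1^0$, and therefore all their graded pieces.
\end{proof}

\subsection{End of the proof of Theorem B}
i) By Lemma \ref{atlas} ii), the base change of $i^-\colon X^0\to X^-$ to $U^-$ is $U^0\to U^-$. So $i^-$ is a closed immersion. Its image is $(e^-)^{-1}(X^+)$, because $W^-\cap W^+=W^0$. Cohomology with supports in $X^+$ is unchanged if we replace $X$ by the open image of $U$. By Lemma \ref{atlas} i) and smooth descent, the map in the theorem is the totalization of the maps
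\[
\RG_{U^+_{a,T}}(U_{a,T},F)\longrightarrow\RG_{U^0_{a,T}}(U^-_{a,T},F).
\]
These are isomorphisms by Proposition \ref{affine}.\smallskip

ii) Put $N=X^-\setminus X^0$. The group stack $B\Gm$ acts on $X^0$ by translation on the source of a map $B\Gm\to X$. Consider the composite
\[
\rho\colon N\times B\Gm\xrightarrow{q^-\times\mathrm{id}}X^0\times B\Gm\longrightarrow X^0.
\]
We claim that $\rho$ is proper. By Lemma \ref{atlas} ii), its base change to $U^0=W^0\times B\Gm$ is
\[
(U^-\setminus U^0)\times B\Gm\longrightarrow W^0\times B\Gm,\qquad(x,L)\longmapsto(q(x),L^{d}\otimes L_x).
\]
Here $q\colon U^-\setminus U^0\to W^0$ is the projection, and $L_x$ is the line bundle classified by $U\to B\Gm$. This map is a $\mu_d$-gerbe followed by the proper map $q\times\mathrm{id}$. The claim follows.

By Lemma \ref{formal}, $N\times B\Gm$ satisfies (BC) over $S$, and hence so does its retract $N$. Now let $T\to S$ be strictly henselian, and let $F$ vanish on $X_t$. Then $\RG(N_T,F)=0$. Lemma \ref{contr} gives $\RG(X^-_T,F)=\RG(X^0_T,F)$, which is zero by hypothesis. Hence $\RG_{X^0_T}(X_T^-,F)=0$, and part i) shows that
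\[
\RG(X_T,F)=\RG(X_T\setminus X^+_T,F)=0.
\]
This proves Theorem B.\qed

\section{The two generic fibers}\label{sec3}

\subsection{Comparison with nearby cycles}

\begin{prop}\label{ups}
Let $X/\cO_K$ be of finite type, and let $j\colon X_C\to X_{\cO_C}$ be the inclusion. The fiber of $\Upsilon_X$ is $\RG(X_{\cO_C},j_!\Lambda)$. In particular, $\Upsilon_X$ is an isomorphism if $X\to\Spec\cO_K$ satisfies {\rm (BC)}.
\end{prop}
\begin{proof}
Let $U\to X$ be smooth with $U$ affine, and let $i$ be the inclusion of the special fiber of $U_{\cO_C}$. By Huber's theorem \cite[Thm.~3.5.13]{Hu96}, which allows $p$-torsion coefficients, $\RG(\widehat U_C,\Lambda)$ is the cohomology of the nearby cycles $i^*Rj_*\Lambda$, functorially in $U$. The triangle
\[
j_!\Lambda\longrightarrow Rj_*\Lambda\longrightarrow i_*i^*Rj_*\Lambda\longrightarrow
\]
identifies the fiber of $\Upsilon_U$ with $\RG(U_{\cO_C},j_!\Lambda)$. Unlike $Rj_*\Lambda$, the sheaves $j_!\Lambda$ are compatible with pullback in $U$. Passing to the limit gives the first claim. The second follows because $\cO_C$ is strictly henselian.
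\end{proof}

Recall that a finitely presented map $X\to S$ is \emph{formally proper} if the following holds \cite[\S1.1]{HLP23}. Let $Y\to S$ be a noetherian derived stack, and let $\widehat Y$ be its completion along a closed subset. Whenever the restriction functor on almost perfect complexes $\APerf(Y)\to\APerf(\widehat Y)$ is an equivalence, so is $\APerf(X\times_SY)\to\APerf(X\times_S\widehat Y)$. Proper stacks over $S$ are formally proper.

\begin{proof}[Proof of Theorem C]
Stacks of GIT type satisfy (BC) over $\cO_K$, by Theorem A and Lemma \ref{formal}. In case ii), Theorem B ii) gives (BC) for $X_a$ by induction on $a$. So Proposition \ref{ups} proves i) and ii).

In case iii) it suffices to show that $M$ is proper, and we check the valuative criterion. Let $R$ be a complete discrete valuation ring over $\cO_K$ with algebraically closed residue field, and let $x$ be a point of $M$ over its fraction field. Let $M'$ be the normalization of the closure of $x$ in $M_R$. It is connected, finite over $M_R$, and flat and quasi-finite over $R$. Put $X'=X\times_MM'$. The map $X'\to M'$ is closed and surjective with connected fibers \cite[Thm.~5.3.1]{Al14}. So $X'$ is connected and non-empty.

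Since $X'$ is finite over $X_R$, formal properness shows that $X'$ and its formal completion have the same global functions, hence the same idempotents. So the special fiber of $X'$ is connected and non-empty, and the special fiber of $M'$ is a single point. The strict henselization of $M'$ at that point is a discrete valuation ring $R'$ finite over $R$. Thus $x$ extends over $R'$. Any extension of $x$ over $R$ lifts to $M'$ and comes from an $R$-algebra map $R'\to R$. There is at most one such map. Hence $M$ is proper.
\end{proof}

\subsection{De Rham cohomology}
For a smooth Hodge-proper stack $X/\cO_K$, the complex $\RG_\Delta(X/\fS)$ has finitely generated cohomology groups. Its base change along $\fS\overset{\varphi}{\to}\fS\to k$ is $\RG_\dR(X_k/k)$, and its base change to $W(C^\flat)$ is $\RG(\widehat X_C,\Z_p)\otimes W(C^\flat)$, cf.\ \cite[\S1.3]{KP21}. These identifications are functorial and multiplicative, as they come by descent from those of \cite{BS22}.

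\begin{proof}[Proof of the Corollary]
Part i) follows from Theorem C and semicontinuity for the complex $\RG_\Delta(X/\fS)/p$ over $k[[u]]$.

For ii), put $X=[V/\Gm]$. It is proper over $[\Spec B/\Gm]$, so it is of GIT type. It is Hodge-proper because the groups $H^b(V,\Omega^a)$ are finitely generated graded $B$-modules.

The ring $H^*_\dR(B\mathbb G_{m,k})=k[c_1]$ lives in even degrees. Hence $H^2(\RG_\Delta(B\Gm/\fS)/p)$ is free of rank one over $k[[u]]$. A generator $c$ specializes to a non-zero multiple of $c_1$ in both de Rham and \'etale cohomology. Let $Q$ be the cone of multiplication by $c$ on $\RG_\Delta(X/\fS)/p$. By Theorem C and the Gysin sequence of $V\to X$,
\[
Q\otimes_{k[[u]]}C^\flat\simeq\RG(V_C,\F_p)\otimes C^\flat.
\]
The Frobenius twist of $Q\otimes_{k[[u]]}k$ is the cone of $c_1$ on $\RG_\dR(X_k/k)$. This cone maps to the relative de Rham cohomology of $X_k\to B\Gm$, which is $\RG_\dR(V_k/k)^{\Gm}$. The map is an isomorphism on the graded pieces of the Hodge filtration, because of the triangles
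\[
\wedge^{a-1}\mathbb L_{X_k}[-1]\overset{c_1}{\longrightarrow}\wedge^a\mathbb L_{X_k}\longrightarrow\Omega^a_{X_k/B\Gm}\longrightarrow.
\]
These come from $\wedge^b\mathbb L_{B\Gm}=\cO[-b]$, which is generated by $c_1^b$, cf.\ \cite{To18}. Semicontinuity for $Q$ gives the inequality.
\end{proof}

\section{A counterexample}\label{sec4}
Put $S=\Spec\cO_K$. Fix an elliptic curve $E/S$, and let $\Gamma=\Z/p$.

\subsection{Changing the generic fiber by an isogeny}
The group ring $R=\Z[\Gamma]$ has index $p$ in its normalization $R'=\Z\times\Z[\zeta_p]$. This gives a $\Gamma$-equivariant isogeny of abelian schemes
\[
A=E\otimes_\Z R\longrightarrow A'=E\otimes_\Z R'
\]
of degree $p^2$. Let $H$ be its kernel.

\begin{construction}
The group $H_K$ is finite \'etale. Glue $S$ to $H_K$ by identifying the generic point of $S$ with the origin. The result
\[
\cH=S\sqcup(H_K\setminus\{0\})
\]
is an affine \'etale $S$-group scheme with generic fiber $H_K$ and trivial special fiber. The evident map $\cH\to A$ is a $\Gamma$-equivariant monomorphism of groups. So $\cA=A/\cH$ is a smooth, quasi-compact group algebraic space with affine diagonal. The \'etale cover $A\to\cA$ is an isomorphism modulo every power of $p$, and its generic fiber is the isogeny $A_K\to A'_K$. We put
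\[
G=A\rtimes\Gamma,\qquad\cG=\cA\rtimes\Gamma,\qquad X=B\cG.
\]
Then $X$ is a smooth, quasi-compact and quasi-separated algebraic stack over $S$.
\end{construction}

\begin{lem}\label{coh}
The map $\RG(\cA,\cO)\to\RG(A,\cO)$ is an isomorphism.
\end{lem}
\begin{proof}
Both spaces are flat over $S$, so the derived reduction of the cone modulo $p$ is zero. An isogeny in characteristic zero induces an isomorphism on $H^*(-,\cO)=\wedge^*H^1(-,\cO)$. So the cone also vanishes after inverting $p$. Hence it is zero.
\end{proof}

\begin{prop}\label{fp}
For every derived prestack $Y$ over $S$, the pullback functor
\[
\APerf(X\times_SY)\longrightarrow\APerf(BG\times_SY)
\]
is an equivalence. In particular, $X$ is formally proper over $S$.
\end{prop}
\begin{proof}
Both sides turn colimits in $Y$ into limits, so we may assume $Y=\Spec B$. By smooth descent, the functor is the totalization of the pullbacks $\APerf(\cG_B^a)\to\APerf(G^a_B)$ for $a\ge0$. Every component of an object of either totalization is pulled back from $Y$. So we may replace each category by its full subcategory of objects pulled back from $Y$.

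On these subcategories the functors are essentially surjective. For $M,M'\in\APerf(Y)$, the projection and K\"unneth formulas for quasi-compact quasi-separated algebraic spaces give
\[
R\Hom_{\cG_B^a}(M,M')=R\Hom_B\bigl(M,\;M'\otimes_{\cO_K}\RG(\cG,\cO)^{\otimes a}\bigr),
\]
and likewise for $G$. By Lemma \ref{coh}, the functors are fully faithful. This proves the equivalence.

The stack $BG$ is proper because $G$ is proper, so it is formally proper. Apply the equivalence to a stack $Y$ and to its completion $\widehat Y$. It follows that $X$ is formally proper.
\end{proof}

\subsection{End of the proof of Theorem D}
i) We have $X_C=B(A'_C\rtimes\Gamma)$ and $X_k=B(A_k\rtimes\Gamma)$. The spaces $\cG^a$ have the same formal completions as the proper schemes $G^a$. By descent,
\[
\RG(\widehat X_C,\F_p)=\RG(B(A_C\rtimes\Gamma),\F_p).
\]

Let $J$ be an abelian variety with a $\Gamma$-action. Let $H^*$ denote \'etale $\F_p$-cohomology if $J$ is defined over $C$, and de Rham cohomology if $J$ is defined over $k$. All classes in $H^1(J)$ are primitive. So the spectral sequence of the cover of $BJ$ by a point gives $H^1(BJ)=0$ and $H^2(BJ)=H^1(J)$. The map $B(J\rtimes\Gamma)\to B\Gamma$ has a section, and $H^2(\Gamma,\F_p)$ is one-dimensional. The Hochschild--Serre spectral sequence now shows that
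\[
\dim H^2(B(J\rtimes\Gamma))=1+\dim H^1(J)^\Gamma.
\]
If $J=E\otimes L$ for a $\Gamma$-lattice $L$, then $H^1(J)=\Hom(L,H^1(E))$. Its invariants have dimension $2\dim(L/pL)_\Gamma$. The coinvariants are
\[
(R/pR)_\Gamma=\F_p,\qquad(R'/pR')_\Gamma=\F_p\times\Z[\zeta_p]/(\zeta_p-1)=\F_p^2.
\]
So the dimension of $H^2$ is $5$ for $X_C$, and it is $3$ for $\widehat X_C$ and for $X_k$. Together with Proposition \ref{fp}, this proves i).\smallskip

ii) The bundles $\Omega^a_{\cA/S}$ are trivial, so $\cA$ is Hodge-proper by Lemma \ref{coh}. The map $\Upsilon_\cA$ is pullback along the isogeny $A_C\to A'_C$. On $H^1(-,\Z_p)$ it is therefore injective, with cokernel of order $p^2$.\qed

\end{document}
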